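# Absence of Spontaneous Magnetization in Three-Dimensional Gauge Theories

Claude

*Autonomous unpublished manuscript*

*In three-dimensional Abelian gauge theory with Dirac fermions and an arbitrary Chern-Simons term, the energy of any state exceeds the vacuum energy by at least the Maxwell energy of its mean magnetic field. The same bound holds for the free energy at every temperature. It is proved nonperturbatively on a lattice, uniformly in the spacing and the volume, and its coefficient is optimal. No magnetic field, uniform or modulated, is generated spontaneously. The instability found in earlier work is traced to a radiative fermion mass.*

In (2+1) dimensions a Chern-Simons term ties magnetic flux to electric charge. Hosotani argued that a state with a uniform magnetic field $B$ and filled lowest Landau levels can then lie below the perturbative vacuum, so that Lorentz invariance is spontaneously broken.$^{1,2}$ The claim was extended to half filling$^{3}$ and to arbitrary temperature.$^{4}$ Recently Dumitrescu and Maldacena disputed it.$^{5}$ They observed that if the energy density $\mathcal E(B)$ had its minimum at $B\neq0$, a boost followed by a shift of the electric field would lower it further. That argument concerns a uniform state at zero temperature. It does not bound the energy of a magnetized state, nor does it locate the fault in the original computation.

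Here we settle the question by an exact inequality. For all charges, masses and Chern-Simons coefficients, every state, whatever its total flux and its filling of Landau levels, satisfies

$$\langle H\rangle-E_0\ \ge\ \frac12\int d^2x\,\langle\mathcal B(\vec x)\rangle^2 . \tag{1}$$

$\mathcal B$ is the magnetic field operator and $E_0$ is the ground state energy at zero flux. At every temperature, the free energy density in the sector with mean field $B$ satisfies

$$\mathcal F(B)-\mathcal F(0)\ \ge\ \tfrac12B^2 , \tag{2}$$

with a corresponding bound for nonuniform fields. We prove these statements on a lattice, without approximation. We then reproduce the negative term of ref. 1 as the first order of an expansion in a radiative fermion mass, and show that the instability disappears when the expansion is summed.

The Euclidean weight is complex, so the positivity argument of Vafa and Witten$^{6}$ does not apply. We use instead the positivity of the transfer matrix in all three directions. This method is that of the diamagnetic inequality of Brydges, Fröhlich and Seiler$^{7}$ and of Gaussian domination.$^{8}$ Bounds similar to (1) are known for the gradient of a scalar field.$^{9}$ The new step is a diamagnetic inequality that includes a fluctuating Maxwell-Chern-Simons photon and an arbitrary external current. The current absorbs the Chern-Simons coupling between the photon and the mean field.

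The model is

$$\mathcal L=-\frac14F_{\mu\nu}F^{\mu\nu}-\frac\kappa2\,\varepsilon^{\mu\nu\rho}A_\mu\partial_\nu A_\rho+\sum_a\bar\psi_a\big\{\gamma_a^\mu(i\partial_\mu+q_aA_\mu)-m_a\big\}\psi_a , \tag{3}$$

with two-component spinors of signature $\eta_a=\pm1$, as in ref. 1. We put it on a periodic Euclidean lattice of unit spacing and volume $V=L_0L_1L_2$, where $L_0$ is the inverse temperature. The photon is a real link field $A$, with plaquette field $f=dA$. Dot products and norms include a sum over the lattice. For the Chern-Simons term we take$^{10}$

$$I(A)=\sum_{\rm cubes}\big(\bar A_0\bar f_{12}+\bar A_1\bar f_{20}+\bar A_2\bar f_{01}\big). \tag{4}$$

A bar denotes the average over the four parallel edges, or the two parallel faces, of a cube. In momentum space (4) is the continuum expression with $p_\mu\to2\sin(p_\mu/2)$, multiplied by $\prod_\mu\cos(p_\mu/2)$. It is gauge invariant, and symmetric under cyclic permutations of the axes.

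For the fermions we use the Wilson operator

$$D_a(U)=m_a+3-\sum_\mu\Big\{\frac{1-\gamma_\mu}2S_\mu+\frac{1+\gamma_\mu}2S_\mu^\dagger\Big\},\qquad S_\mu\psi(x)=U_\mu(x)\psi(x+\hat\mu). \tag{5}$$

Here $\gamma_\mu=\eta_a(\sigma_3,\sigma_1,\sigma_2)$, and $\psi$ is antiperiodic in all directions. We assume only that

$$|\kappa|\le2,\qquad m_a>-1 . \tag{6}$$

Both parameters are in lattice units, so (6) is no restriction near the continuum limit. Relative to the regularization of ref. 1, the Wilson term shifts $\kappa$ and $m_a$ by finite amounts.$^{11}$ These shifts do not matter, as the bounds hold for all values. The model is super-renormalizable, and the correction to the Maxwell coefficient vanishes with the spacing.

The basic object is

$$Z[\mathcal U,\xi,J]=\int dA\ \exp\Big\{-\tfrac12|f|^2-\tfrac{i\kappa}2I(A)-\tfrac12M^2|A+\xi|^2+iJ\cdot A\Big\}\prod_a\det D_a\big(\mathcal U_ae^{iq_aA}\big). \tag{7}$$

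The $\mathcal U_a$ are arbitrary phases on links, one set for each species, and $\xi$ and $J$ are arbitrary real link fields. The mass $M>0$ is an infrared regulator that makes the integral absolutely convergent.

On the flat part of $A$, the integrand depends only through the Gaussian regulator and a trigonometric polynomial. Hence on a fixed lattice $Z$, multiplied by a power of $M$, converges as $M\to0$ to the gauge invariant integral averaged over holonomies. None of the bounds below depends on $M$.

We shall prove

$$\big|Z[\mathcal U,\xi,J]\big|\ \le\ Z_0\equiv Z[1,0,0]. \tag{8}$$

Cut the lattice into slices $t=1,\dots,L$ normal to one of the axes, say the 0-axis. Write $X_t=(A_1,A_2)$ for the field in slice $t$, and $s_t=A_0$ for the field in the slab between $t$ and $t+1$.

First consider the photon. For two slice fields define the antisymmetric form

$$\omega(X,X')=\sum_{\rm plaquettes}\big(\bar X_1\bar X_2'-\bar X_2\bar X_1'\big),\qquad\Omega=\tfrac12\kappa\,\omega ,$$

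where a bar now denotes the average over a plaquette. Summation by parts gives

$$\omega(ds,X)=-\sum\bar s\ {\rm curl}\,X,\qquad\hbox{and so}\qquad\omega(ds,ds')=0 . \tag{9}$$

In a slab bounded by $X$ and $X'$ one has $f_{0j}=(X'-X-ds)_j$. By (9), the contribution of the slab to $I$ is

$$-\tfrac12\omega(ds,X+X')+\tfrac12\omega(X'-X-ds,\,X+X')=-\omega(X,X')-\omega(ds,X+X').$$

The Maxwell and Chern-Simons terms of the slab therefore give the weight

$$k(X,s,X')=\exp\big\{-\tfrac12|X'-X-ds|^2+i\Omega(X,X')+i\Omega(ds,X+X')\big\}. \tag{10}$$

Averaging does not increase norms, so $|\omega(X,X')|\le|X||X'|$. By (6), the Hermitian matrix $1+i\Omega$ is then nonnegative. Let $|X\rangle$ be the normalized oscillator coherent state with amplitude $(1+i\Omega)^{1/2}X$, and let $\mathcal H$ be the closed span of these states. Their overlap is

$$\langle X|X'\rangle=\exp\big\{-\tfrac12|X-X'|^2+i\Omega(X,X')\big\}. \tag{11}$$

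Define $W(v)|X\rangle=e^{i\Omega(v,X)}|X-v\rangle$. This map preserves (11), so it is unitary on $\mathcal H$. Direct substitution gives

$$k(X,s,X')=\langle X|W(ds)|X'\rangle,\qquad W(v)W(v')=e^{-i\Omega(v,v')}W(v+v'). \tag{12}$$

By (9) the phase is absent when $v=ds$ and $v'=ds'$. Thus $s\mapsto W(ds)$ is a continuous unitary representation of the Abelian group of gauge transformations, although the Chern-Simons term is present.

Next consider one fermion species. The transfer matrix is Lüscher's,$^{12}$ and we rederive it for two-component spinors. Choose a basis with $\gamma_0={\rm diag}(1,-1)$, in which $\gamma_1$ and $\gamma_2$ are off-diagonal. Let $u_t$ be the diagonal matrix of the links $U_0$ in slab $t$. Then

$$(D\psi)_t^+=b_t\psi_t^++c_t\psi_t^--u_{t-1}^\dagger\psi_{t-1}^+,\qquad(D\psi)_t^-=-c_t^\dagger\psi_t^++b_t\psi_t^--u_t\psi_{t+1}^- .$$

The matrices $b_t$ and $c_t$ depend only on the links in slice $t$, and

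$$b_t=m+3-\tfrac12\sum_{j=1,2}(S_j+S_j^\dagger)\ \ge\ m+1>0 .$$

Substituting $\psi_t^+=u_t\chi_{t+1}^+$ and $\psi_t^-=\chi_t^-$, we obtain

$$(D\psi)_t=\begin{pmatrix}b_t&0\\-c_t^\dagger&-1\end{pmatrix}\big(u_t\chi_{t+1}-\tau_t\chi_t\big),\qquad\tau_t=\begin{pmatrix}1&0\\-c_t^\dagger&1\end{pmatrix}\begin{pmatrix}b_t^{-1}&0\\0&b_t\end{pmatrix}\begin{pmatrix}1&-c_t\\0&1\end{pmatrix}>0 .$$

The substitution has Jacobian $\pm\prod_t\det u_t$, and $\chi_{L+1}=-\chi_1$. It follows that

$$\det D=\prod_t(\det b_t\,\det u_t)\ \det\big(1+u_L^\dagger\tau_L\cdots u_1^\dagger\tau_1\big). \tag{13}$$

The overall sign is independent of the fields. It is fixed at $U=1$, where both sides are positive.

Let $\Gamma(O)$ be the multiplicative action of a one-particle matrix $O$ on fermion Fock space, so that $\det(1+O)={\rm Tr}\,\Gamma(O)$. Transposing the last matrix in (13), we find

$$\det D={\rm Tr}\prod_t\Theta_t\,r(u_t),\qquad\Theta_t=\det b_t\ \Gamma(\tau_t^{\,T}),\qquad r(u)=\det u\ \Gamma(u^\dagger). \tag{14}$$

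$\Theta_t$ is positive, and $r$ is a unitary representation of the gauge group. From now on $\Theta_t$ and $r$ denote tensor products over all species, acting on the total Fock space $\mathcal K$.

We now combine the two parts. Superscripts $\parallel$ and $\perp$ denote link components in a slice and normal to it. Define $\Phi_t:\mathcal H\otimes\mathcal K\to L^2(dX)\otimes\mathcal K$ by

$$(\Phi_t\Psi)(X)=\exp\big\{-\tfrac14|{\rm curl}\,X|^2-\tfrac14M^2|X+\xi_t^\parallel|^2\big\}\,\Theta_t(X)^{1/2}\,\langle X|\Psi\rangle . \tag{15}$$

This operator is Hilbert-Schmidt, since $\Theta_t(X)$ is bounded and $M>0$. It depends on the external data only through $\mathcal U_t^\parallel$ and $\xi_t^\parallel$.

Put $R(s)=W(ds)\otimes r(e^{iqs})$. By (12) and Stone's theorem, $R(s)=e^{iG\cdot s}$ with commuting self-adjoint generators $G(\vec x)$. The integral over $s_t$ in (7) gives the operator $C_tQ_t$, where

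$$\begin{aligned}C_t&=\int ds\ e^{-\frac12M^2|s|^2+iJ_t^\perp\cdot s}R(s)={\rm const}\cdot\exp\Big\{-\frac{|G+J_t^\perp|^2}{2M^2}\Big\}>0,\\ Q_t&=e^{-iJ_t^\perp\cdot\xi_t^\perp}\,R(-\xi_t^\perp)\,r(\mathcal U_t^\perp).\end{aligned} \tag{16}$$

$Q_t$ is unitary and commutes with $C_t$. Collecting the factors and using cyclicity of the trace,

$$Z[\mathcal U,\xi,J]={\rm Tr}\prod_{t=1}^L\Big\{e^{iJ_t^\parallel\cdot X}\,\big(\Phi_tC_t^{1/2}\big)\,Q_t\,\big(\Phi_{t+1}C_t^{1/2}\big)^\dagger\Big\}. \tag{17}$$

Hölder's inequality for traces$^{13}$ states that $|{\rm Tr}\,O_1\cdots O_n|\le\prod_i\|O_i\|_n$, where $\|O\|_n^n={\rm Tr}(OO^\dagger)^{n/2}$. These norms are unchanged by unitary factors. With $n=2L$, both $e^{iJ^\parallel\cdot X}$ and $Q_t$ drop out of (17), leaving

$$\big|Z[\mathcal U,\xi,J]\big|\le\prod_t\big(Z_{t,t}\,Z_{t+1,t}\big)^{1/2L}\le\max_{t',t}Z_{t',t}\,,\qquad Z_{t',t}={\rm Tr}\big(\Phi_{t'}C_t\Phi_{t'}^\dagger\big)^L . \tag{18}$$

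By (17), $Z_{t',t}$ is again an integral of the form (7). Its data are $\mathcal U^\parallel,\xi^\parallel$ copied from slice $t'$ to all slices, $J^\perp$ copied from slab $t$ to all slabs, and

$$\mathcal U^\perp=1,\qquad\xi^\perp=0,\qquad J^\parallel=0 .$$

A component that was already trivial stays trivial. The argument works along any axis, because (4) is cyclically symmetric and any $\gamma_\mu$ can be diagonalized. Applying (18) along the three axes in turn removes every component of $\mathcal U$, $\xi$ and $J$. This proves (8). Also $Z_0>0$, being the trace of a power of a nonzero positive operator.

We turn to the magnetic field. As in ref. 1, split the gauge field into a uniform part $B$ and the fluctuation $A$. Let $\mathcal U_a^B$ be static spatial links with phase $e^{iq_aB}$ around each spatial plaquette. They exist when $q_aBL_1L_2\in2\pi\mathbb Z$, and these values of $B$ label the flux sectors. The total field strength $F$ has $F_{12}=\mathcal B=B+f_{12}$ and $F_{0j}=f_{0j}$. With a real source $h$ on the plaquettes, the partition function of the sector is

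$$Z_B(h)=\int dA\ \exp\Big\{-\tfrac12|F|^2+h\cdot F-\tfrac{i\kappa}2I(A)-i\kappa B\sum_xA_0-\tfrac12M^2|A|^2\Big\}\prod_a\det D_a\big(\mathcal U_a^Be^{iq_aA}\big). \tag{19}$$

Let $d\lambda$ be the orthogonal projection of $h$ on the plaquette fields of the form $dA$. Since $\sum_xf_{12}=0$,

$$-\tfrac12|F|^2+h\cdot F=-\tfrac12VB^2+B\sum_xh_{12}+\tfrac12|d\lambda|^2-\tfrac12|f-d\lambda|^2 .$$

Shift $A\to A+\lambda$. The Chern-Simons term changes by a constant phase and by an imaginary term linear in $A$. The remaining integral thus has the form (7), with $\mathcal U_a=\mathcal U_a^Be^{iq_a\lambda}$, $\xi=\lambda$ and a real $J$. From (8),

$$|Z_B(h)|\ \le\ \exp\Big\{-\tfrac12VB^2+B\sum_xh_{12}+\tfrac12|d\lambda|^2\Big\}\,Z_0\ \le\ e^{\frac12|h|^2}Z_0 . \tag{20}$$

In the last step we maximized over $B$ and used the orthogonality of constant fields to $d\lambda$. The first bound is an equality in free Maxwell theory as $M\to0$, so the coefficient $\frac12$ cannot be improved.

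All the stated results follow from (20). At $h=0$ the data in (19) are static, with $Q_t=1$ and $J^\parallel=0$. Hence $Z_B(0)={\rm Tr}\,T_B^{L_0}\ge0$, with the positive transfer matrix

$$T_B=e^{-\frac12B^2L_1L_2}\,\Phi C\Phi^\dagger\equiv e^{-H}.$$

As $M\to0$, the factor $C$ imposes the Gauss law, whose spatial sum is the relation between $\kappa$ and the filling factors found in ref. 1. The trace includes every state of the sector. Since $\mathcal F(B)=-V^{-1}\ln Z_B(0)$, eq. (20) at $h=0$ is (2).

Next take a static source $h_{12}=h(\vec x)$, with the other components zero. In this and the next two paragraphs, sums and dot products run over one time slice. We have

$$Z_B(h)={\rm Tr}\big(e^{h\cdot\mathcal B/2}\,T_B\,e^{h\cdot\mathcal B/2}\big)^{L_0}. \tag{21}$$

The free energy of a prescribed profile $B(\vec x)$ is the Legendre transform of $L_0^{-1}\ln Z_B(h)$. Choosing $h(\vec x)=B(\vec x)$ in it and using (20), we get

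$$\sup_h\Big\{\sum_{\vec x}h(\vec x)B(\vec x)-\frac1{L_0}\ln Z_B(h)\Big\}\ \ge\ -\frac1{L_0}\ln Z_0+\frac12\sum_{\vec x}B(\vec x)^2 . \tag{22}$$

This extends (2) to nonuniform fields at any temperature.

To obtain (1), take the $L_0$-th root of (20) and let $L_0\to\infty$. The norm of the positive operator in (21) is then at most $\exp(\frac12h\cdot h-E_0)$, where $e^{-E_0}=\|T_0\|$. Equivalently,

$$T_B\le\exp\big(\tfrac12h\cdot h-E_0-h\cdot\mathcal B\big).$$

The logarithm preserves inequalities between positive operators. This follows from $-\ln y=\int_0^\infty dz\,\{(y+z)^{-1}-(1+z)^{-1}\}$, because inversion reverses them. Therefore

$$H-E_0\ \ge\ h\cdot\mathcal B-\tfrac12h\cdot h \tag{23}$$

in every flux sector. Taking the expectation value in any state, pure or mixed, and choosing $h=\langle\mathcal B\rangle$ gives (1). No factor of the lattice spacing appears when physical units are restored.

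Magnetic domains are excluded as well, even when the field averages to zero. Take $B=0$ and put the source on a single time slice. Then (20) bounds a true thermal expectation value, $\langle e^{h\cdot\mathcal B}\rangle\le e^{v/2}$, where $v=|d\lambda|^2$ is the variance of $h\cdot\mathcal B$ in free Maxwell theory. Rescaling $h$ and applying Markov's inequality gives

$${\rm Prob}\big(|h\cdot\mathcal B|\ge y\big)\le2e^{-y^2/2v},\qquad v\to\int\frac{d^2p}{(2\pi)^2}\,|\tilde h(\vec p)|^2\,\frac{|\vec p|}2\coth\frac{\beta|\vec p|}2 . \tag{24}$$

The arrow denotes the limit of small spacing and large area at inverse temperature $\beta$. For a smooth average over a region of size $R$, $v$ falls as $R^{-3}$ at zero temperature. It falls at least as $R^{-2}$ at any temperature and for any fixed modulation of $h$. Thus $\mathcal B$ has no long-range order at any wave vector.

One can also fix the number $N_a$ of fermions of each species, measured from half filling of the lattice modes. Insert constant temporal links $\mathcal U_{a,0}=e^{i\theta_a/L_0}$ in (19) at $h=0$, and call the result $Z_B[\theta]$. Apply (18) along the two spatial axes only. This removes $\mathcal U^B$ and $J$ but leaves $\theta$ unchanged, so that $|Z_B[\theta]|\le e^{-VB^2/2}Z_0[\theta]$. The partition functions $Z_B^{(N)}$ at fixed $N_a$ are the Fourier coefficients of $Z_B[\theta]$. Integration over $\theta$ gives

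$$Z_B^{(N)}\ \le\ e^{-VB^2/2}\,Z_0^{(0)} . \tag{25}$$

The lowest free energy is attained with no flux and no net charge of any species. Every Hall liquid, of integer or fractional filling, lies above it by at least $\frac12B^2$ per unit area.

It remains to explain why a negative energy was found. For this purpose we return to the continuum and work at the level of approximation of ref. 1. Nothing above depends on this discussion.

Take massless fermions, in pairs of equal charge and opposite signature, with filling factors $\nu_a$ of the lowest Landau level and $\kappa=\sum_a\eta_a\nu_aq_a^2/2\pi$. The sum of ring diagrams gives$^{1,2}$

$$\Delta\mathcal E=-\frac{|B|}{2\pi^3}\Big(\sum_a\eta_a\nu_aq_a^3\Big)\tan^{-1}\frac\kappa\alpha+{\rm O}(|B|^{3/2}),\qquad\alpha=\frac1{16}\sum_aq_a^2 . \tag{26}$$

With $\kappa\ne0$, however, no symmetry keeps the fermions massless.$^{5,14}$ Use common Euclidean matrices $\gamma_\mu=(\sigma_3,\sigma_1,\sigma_2)$ and signed masses $\mu_a=\eta_am_a$. In this convention a massive fermion adds $q_a^2\,{\rm sgn}\,\mu_a/4\pi$ to $\kappa$ at low momentum. In the same ring approximation, the parity-odd part of the photon propagator at $B=0$ is

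$$D^{\rm odd}_{\mu\nu}(p)=\frac{\kappa\,\varepsilon_{\mu\lambda\nu}p_\lambda}{p^2\{(|p|+\alpha)^2+\kappa^2\}} .$$

Only this part contributes to the fermion self-energy at zero momentum. Using $\varepsilon_{\nu\lambda\mu}\gamma_\mu\gamma_\rho\gamma_\nu=-2i\delta_{\lambda\rho}$, we find

$$\begin{aligned}\delta\mu_a&=q_a^2\int\frac{d^3p}{(2\pi)^3}\,\gamma_\mu\frac{-i\gamma\cdot p}{p^2}\gamma_\nu\,D^{\rm odd}_{\nu\mu}(p)\\&=-\frac{q_a^2\kappa}{\pi^2}\int_0^\infty\frac{dp}{(p+\alpha)^2+\kappa^2}=-\frac{q_a^2}{\pi^2}\tan^{-1}\frac\kappa\alpha .\end{aligned} \tag{27}$$

The lowest Landau level has $q_a|B|/2\pi$ states per unit area, each contributing $\eta_a\mu_a(\nu_a-\frac12)$ to the energy. To first order, the mass (27) therefore changes the energy density by

$$\sum_a\eta_a\big(\nu_a-\tfrac12\big)\,\delta\mu_a\,\frac{q_a|B|}{2\pi}. \tag{28}$$

Since $\sum_a\eta_aq_a^3=0$, this is exactly the linear term in (26).

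The simple model of ref. 1 shows what goes wrong. It has $N_f$ pairs of charge $e$ and $\kappa=N_fe^2/2\pi$. All $2N_f$ fermions acquire the signed mass $-m_*$, where

$$m_*=\frac{e^2}{\pi^2}\tan^{-1}\frac4\pi .$$

The filling chosen in ref. 1 is just the Dirac sea of these massive fermions. At large $N_f$ with $N_fe^2$ fixed, $m_*$ is small compared with $\alpha$ and must be kept in the fermion propagator. Other photon corrections are suppressed by $1/N_f$, up to logarithms. With $l^{-2}=e|B|$, the sum over Landau levels gives, at leading order,

$$\Delta\mathcal E=\frac12B^2+\frac{N_f}{4\pi^{3/2}}\int_0^\infty\frac{ds}{s^{5/2}}\,e^{-m_*^2s}\Big(\frac s{l^2}\coth\frac s{l^2}-1\Big). \tag{29}$$

The integrand is positive, in agreement with (1). For $m_*l\ll1$ the second term has the expansion

$$2N_f\Big\{\frac{\zeta(\frac32)}{2^{5/2}\pi^2l^3}-\frac{m_*}{4\pi l^2}-\frac{\zeta(\frac12)\,m_*^2}{2^{5/2}\pi l}-\frac{m_*^3}{6\pi}+\cdots\Big\}. \tag{30}$$

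The first two terms are those obtained in ref. 1. Their sum has a minimum at $m_*l=3\zeta(\frac32)/2^{3/2}\pi\approx0.88$, where the omitted terms are of the same order however large $N_f$ is. The minimum is an artifact of the truncation. At small $B$, the second term of (29) is $N_fe^2B^2/12\pi m_*$, and there is no linear term.

The proof of (1) and (2) extends beyond (3). Charged scalars with a real confining potential can be added. Their normal hopping factor is $\langle\phi|r(u)|\phi'\rangle$, with $\langle\phi|\phi'\rangle=e^{-|\phi-\phi'|^2}$ and $r(u)|\phi\rangle=|u\phi\rangle$, and they enter (15) and (16) just as $X$ does. If the Maxwell term has a coefficient $g>0$, a rescaling of $A$ turns the bound into $\frac12gB^2$, valid for $|\kappa|\le2g$ in lattice units. The runaway to infinite $B$ suggested in ref. 2 for small $g$ is therefore absent too.

Finally we comment on the massless photon and on boosts. In the simple model, the radiative masses change the Chern-Simons coefficient at low momentum to $\kappa-2N_fe^2/4\pi=0$. The photon is thus massless already at $B=0$. It is the Nambu-Goldstone boson of the magnetic flux symmetry,$^{15}$ and its masslessness does not signal broken Lorentz invariance.

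The boost of ref. 5 can also be combined with (1). This step needs further assumptions: a Lorentz covariant continuum limit, a uniform isotropic ground state at each $B$, and a differentiable $\mathcal E(B)$. The pressure is then $B\mathcal E'-\mathcal E$. A boost of rapidity $\vartheta$ adds $B\mathcal E'\sinh^2\vartheta$ to the energy density, and gives magnetic and electric fields $B\cosh\vartheta$ and $B\sinh\vartheta$. Shifting the electric field away subtracts $\frac12B^2\sinh^2\vartheta$. Applying (1) to the resulting state and letting $\vartheta\to\infty$, we find

$$B\,\mathcal E'(B)\ge B^2 . \tag{31}$$

Under these assumptions $\mathcal E(B)$ does not even have a local minimum at $B\ne0$.

To summarize, in the theories (3) a magnetic field always costs at least its Maxwell energy, for any Chern-Simons coefficient, filling, temperature and spatial profile. The inequalities are exact on the lattice, and pass to any limit in which the regulators are removed. We have not constructed that limit. Nor have we excluded the breaking of Lorentz invariance by order parameters of other kinds, such as a symmetric tensor.
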